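\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GammaL}{\Gamma L}
\DeclareMathOperator{\PGammaL}{P\Gamma L}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}{Construction}
\newtheorem{example}[theorem]{Example}
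\newtheorem{remark}[theorem]{Remark}

\title[Normal edge-transitive Cayley graphs of Z-groups]{Normal Edge-Transitive Cayley Graphs of Groups with Cyclic Sylow Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the full automorphism group of every connected normal edge-transitive Cayley graph of a finite group whose Sylow subgroups are cyclic, and we decide when two such graphs for the same group are isomorphic. This covers all groups of square-free order and all Frobenius groups with cyclic kernel, in every valency, and extends the theorem of Corr and Praeger on Frobenius groups of order a product of two primes. Once vertices with equal neighbourhoods are identified, the only nonabelian composition factors are $A_p$, $\PSL(3,2)$, $\PSL(2,11)$ and $\PSL(3,8)$, and we say exactly when each occurs.
\end{abstract}
\maketitle

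\section{Introduction}

A Cayley graph $\Gamma=\Cay(G,S)$ is \emph{normal edge-transitive} if the group $N=\rho(G)H$ is transitive on its edges, where $\rho$ is the right regular representation and $H=\Aut(G)_S$. These graphs were introduced by Praeger \cite{P}. Corr and Praeger \cite{CP} classified them for Frobenius groups of order $pq$, with $p,q$ prime, and found their automorphism groups. Apart from lexicographic and direct products, just four of their graphs have an insoluble automorphism group.

In this paper we solve the same problem for all \emph{Z-groups}, that is, finite groups whose Sylow subgroups are cyclic. Listing the connection sets is easy. The substance lies in finding the full automorphism groups.

Let $G\ne1$ be a Z-group and let $\Gamma=\Cay(G,S)$ be connected and normal edge-transitive. The subgroup $C=C_G(G')=G'\times Z(G)$ is cyclic, and we write it additively when convenient. Fix $g\in S$, let $r\in\Aut(C)$ be conjugation by $g$, and define $d$, $z\in Z(G)$ and $D\subseteq C$ by
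\[
d=|G:C|,\qquad z=g^d,\qquad S\cap gC=gD.
\]
A \emph{multiplier} of $D$ is an automorphism of $C$ mapping $D$ to a translate of itself. For $Q\le C$, the \emph{traces} on $Q$ are the nonempty sets $Sx\cap Q$ with $x\in G$. Two vertices are \emph{twins} if they have the same neighbours, and $\Gamma$ is \emph{twin-free} if no two distinct vertices are twins.

\begin{definition}\label{exceptional}
Let $\Gamma$ be twin-free. A prime $p$ is \emph{exceptional} if one of the lines of Table \ref{introtable} holds for $p$, in the following sense.

One of lines 1--5 holds if $C$ has a subgroup $Q$ which can be identified with the listed group in such a way that every trace on $Q$ is a translate of $\Delta$.

Line 6 holds if $G$ has an $H$-invariant nonabelian Hall subgroup $B$ of order $21$, the group $H$ induces $\{\pm1\}$ on $P=O_7(B)$, and $gg^h\in B$ for some $h\in H$ which acts on $P$ as $g^3$ does.
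\end{definition}

\begin{table}[ht]
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Line & $p$ & $Q$ & $\Delta$ & $T(p)$ & $\nu(p)$\\
\hline
1 & $p\ge5$ & $\Z_p$ & $\Z_p\setminus\{0\}$ & $A_p$ & $(p-2)!$\\
2 & $7$ & $\Z_7$ & $\{1,2,4\}$ & $\PSL(3,2)$ & $8$\\
3 & $11$ & $\Z_{11}$ & $\{1,3,4,5,9\}$ & $\PSL(2,11)$ & $12$\\
4 & $73$ & $\Z_{73}$ & $\{2^i\mid 0\le i\le 8\}$ & $\PSL(3,8)$ & $75264$\\
5 & $5$ & $\Z_{15}$ & $\{1,2,4,8\}$ & $A_5$ & $6$\\
6 & $7$ & -- & -- & $\PSL(3,2)$ & $8$\\
\hline
\end{tabular}
\medskip
\caption{Exceptional primes. Here $\nu(p)$ is the number of Sylow $p$-subgroups of $T(p)$.}\label{introtable}
\end{table}

\begin{theorem}\label{main}
Let $\Gamma=\Cay(G,S)$ be a connected normal edge-transitive Cayley graph for a Z-group $G\neq1$, and let $Y=\Aut\Gamma$. Then $\Gamma$ arises from Construction \ref{construction}, and the following hold.
\begin{enumerate}
\item Let $W=\{x\in G\mid Sx=S\}$. Then $\Gamma\cong\Gamma_0[\ov{K_{|W|}}]$ and $Y\cong S_{|W|}\wr\Aut\Gamma_0$, where $\Gamma_0$ is a twin-free connected normal edge-transitive Cayley graph for a Z-group.
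\item Suppose that $\Gamma$ is twin-free, and let $N^*=N_Y(\rho(C))$. If $r^2$ is a multiplier of $D$, then $N^*$ is regular on arcs and $|N^*:N|\le2$. Otherwise $N^*=N$ is regular on edges.
\item Suppose that $\Gamma$ is twin-free, with exceptional primes $p_1,\dots,p_s$, where $s\ge0$. Then the groups $T(p_i)$ are normal subgroups of $Y$, and
\[
Y=\bigl(T(p_1)\times\dots\times T(p_s)\bigr)N^*,\qquad |Y:N^*|=\nu(p_1)\cdots\nu(p_s).
\]
\end{enumerate}
\end{theorem}

The groups $N^*$ and $T(p)$ are constructed explicitly in Section \ref{classification}. We also determine the isomorphisms between the graphs. For $t\in C$, let $t_Z$ be the component of $t$ in $Z(G)$.

\begin{theorem}\label{isomorphism}
Let $\Gamma,\Gamma'$ be twin-free connected normal edge-transitive Cayley graphs for the same Z-group, with parameters $g,r,z,D$ and $g',r',z',D'$. Then $\Gamma\cong\Gamma'$ if and only if, possibly after replacing $g'$ by its inverse, there are $k\in\Aut(C)$ and $t\in C$ such that
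\begin{equation}\label{isoeq}
D'=kD,\qquad r'r^{-1}D+t=D,\qquad z'=k\Bigl(z+\tbinom d2t_Z\Bigr).
\end{equation}
\end{theorem}

The isomorphism problem for graphs with twins reduces to this case (Remark \ref{twiniso}).

\begin{corollary}
Theorems \ref{main} and \ref{isomorphism} determine the connected normal edge-transitive Cayley graphs, and their automorphism groups, for every group of square-free order and every Frobenius group with cyclic kernel.
\end{corollary}

\begin{remark}
\begin{enumerate}
\item The theorem of Corr and Praeger is the case where $|C|$ and $d$ are prime (see Example \ref{primedegree}). Their four exceptions are the smallest instances of lines 2, 3, 4 and 6. Our Lemma \ref{rigid} extends their argument that the kernel on blocks of size $p$ is faithful on each block.
\item For cyclic $G$, all arc-transitive Cayley graphs were described by Kov\'acs \cite{K} and Li \cite{L}. For other Z-groups, the closest results restrict the order or the valency. Groups of order $4p$ are treated in \cite{DA}. Edge-transitive Cayley graphs of Frobenius groups of odd order with kernel $\Z_{p^a}$ are characterised in \cite{SLW} when the complement has prime order and the valency is prime to $p$, and in \cite{LPSW} for small valency. Valency $4$ is treated in \cite{S} for odd order, and for dihedral groups by Khosravi and Praeger \cite{KP}, who ask for more general treatments.
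\item In valency $4$, the condition on $r^2$ and an infinite family satisfying line 6 appear in Maru\v si\v c's work on tightly attached graphs \cite{M}. The smallest graph satisfying line 5 has $30$ vertices and appears in \cite{KKM}.
\item Arbitrarily many primes can be exceptional for one graph: take $G$ dihedral and let $D$ be a translate of a product of sets $\Delta$ in groups $Q$ of coprime orders.
\end{enumerate}
\end{remark}

Section 2 collects the background, including the results we need from the classification of finite simple groups. Section 3 constructs the graphs and the automorphisms in Theorem \ref{main}. In Section 4 we show that there are no further automorphisms, by determining the generalised Fitting subgroup of $Y$, and we deduce Theorem \ref{isomorphism}.

\section{Background and Examples}

\subsection{Normal Edge-transitive Cayley Graphs}
In $\Gamma=\Cay(G,S)$ the neighbourhood of $x$ is $\Gamma(x)=Sx$. The graph is normal edge-transitive if and only if $S=g^{H_0}\cup(g^{-1})^{H_0}$ for some $H_0\le\Aut(G)$, and then we may take $H_0=H$ \cite[Proposition 1]{P}. The $N$-invariant partitions of $G$ are the sets of right cosets of $H$-invariant subgroups. If $K$ is a proper $H$-invariant normal subgroup and $\Gamma$ is connected, then the quotient $\Gamma_K=\Cay(G/K,SK/K)$ is again normal edge-transitive \cite[Theorem 3]{P}. From now on we identify subgroups of $G$ with their images under $\rho$.

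The following observations are used freely. Let a group $M$ be vertex- and edge-transitive on a connected graph $\Sigma$. No edge lies inside a part of an $M$-invariant partition with at least two parts. If $L\le\Aut\Sigma$ is normalised by $M$, then $|L_v:L_{vw}|$ and $|\Sigma(v)\cap w^L|$ are independent of the arc $(v,w)$, and so the first number divides the second. If moreover $L$ is cyclic, then $L$ is semiregular.

\subsection{Permutation Groups and Group Actions}
Subgroups and quotients of Z-groups are Z-groups. By Sylow's theorem, a normal subgroup $K$ of a Z-group contains every subgroup whose order divides $|K|$.

A \emph{component} of a group $M$ is a quasisimple subnormal subgroup. Distinct components commute, and they centralise every soluble normal subgroup. An element centralising the Fitting subgroup $F(M)$ and all components lies in $F(M)$; see \cite[Section 31]{A2}. Facts about particular simple groups and their Schur multipliers are taken from \cite{Atlas}.

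\begin{lemma}\label{sylow}
Let $L$ be a transitive permutation group normalised by a transitive Z-group $G_0$, and let $q$ be an odd prime. Then there are a Sylow $q$-subgroup $V$ of $L$ and a point $v$ such that $V_v$ is a Sylow subgroup of $L_v$ and $|V:\Phi(V)V_v|\le q$.
\end{lemma}
\begin{proof}
Let $\langle x\rangle$ be a Sylow $q$-subgroup of $G_0$, let $V^*$ be a Sylow subgroup of $LG_0$ containing it, and put $V=V^*\cap L$. Some orbit $\Theta$ of $V^*$ has length equal to the $q$-part of the degree. No orbit of $V$ or $\langle x\rangle$ is shorter than this, so both are transitive on $\Theta$. Take $v\in\Theta$ and write $|V:\Phi(V)V_v|=q^a$. On the set of $\Phi(V)$-orbits in $\Theta$, the element $x$ induces a $q^a$-cycle in $\AGL(a,q)\le\GL(a+1,q)$. A unipotent element of this group has order less than $q(a+1)$. Hence $q^{a-1}<a+1$, and $a\le1$.
\end{proof}

\begin{lemma}\label{primitive}
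Suppose that a primitive group with socle $T^j$, where $T$ is nonabelian simple, contains a transitive Z-group $G_0$.
\begin{enumerate}
\item If $j\ge2$, then $j=2$, a point stabiliser in $T^2$ is a full diagonal subgroup, and every proper subgroup of $T$ has index greater than $2|\Out T|$.
\item If $j=1$, then either $T$ is $2$-transitive, or $T$ is as in Table \ref{ztable}. In the latter case $P\le G_0\le N_{\Aut T}(P)$ for a subgroup $P<T$ of order $p$ which is self-centralising in $\Aut T$.
\end{enumerate}
\end{lemma}

\begin{table}[ht]
\begin{tabular}{|l|c|c|l|c|}
\hline
$T$ & $p$ & Degree & Stabiliser in $T$ & $|N_{\Aut T}(P)|$\\
\hline
$\PSL(2,p)$ & $p$ & $p(p-1)/2$ & $D_{p+1}$ & $p(p-1)$\\
$\PSL(2,p)$ & $11,23,59$ & $p(p-1)/2$ & $A_4,S_4,A_5$ & $p(p-1)$\\
$\PSL(2,p)$ & $19,29$ & $57,203$ & $A_5$ & $p(p-1)$\\
$A_p$ & $p\ge7$ & $p(p-1)/2$ & $S_{p-2}$ & $p(p-1)$\\
$\PSL(2,16)$ & $17$ & $68$ & $A_5$ & $136$\\
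$\PSL(3,8)$ & $73$ & $657$ & $2^{3+6}{:}7^2$ & $1314$\\
$\PSL(5,2)$ & $31$ & $155$ & $2^6{:}(S_3\times\PSL(3,2))$ & $310$\\
$M_{11}$ & $11$ & $55$ & $M_9.2$ & $55$\\
$M_{23}$ & $23$ & $253$ & $M_{21}.2$ or $2^4{:}A_7$ & $253$\\
\hline
\end{tabular}
\medskip
\caption{The groups in Lemma \ref{primitive}(ii).}\label{ztable}
\end{table}

\begin{proof}
Part (ii) is read off from the classification of factorisations of almost simple groups with a soluble factor \cite[Theorem 1.1]{LX} and its refinement for metacyclic factors \cite{LPX}. We retain the cases in which one factor is a Z-group and the other is maximal.

For (i), by the O'Nan--Scott theorem a stabiliser in $T^j$ is either $U^j$ with $U<T$, or a product of full diagonal subgroups. In the first case Lemma \ref{sylow} shows that the degree is a power of $2$. Then a cyclic Sylow subgroup of $G_0$ is transitive, so the group is $2$-transitive by the Burnside--Schur theorem, contrary to $j\ge2$. In the second case Lemma \ref{sylow} shows that $j=2$ and that the Sylow subgroups of $T$ of odd order are cyclic. Thus $T$ is $\PSL(2,p)$, $\PSL(2,2^f)$, $\mathrm{Sz}(2^f)$ or $J_1$ (see \cite{A1}). Here $|\Out T|=2,f,f,1$ respectively, and the bound on indices follows.
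\end{proof}

\begin{lemma}[{see \cite[Table 7.4]{C} and \cite{J}}]\label{twotransitive}
Let $T$ be a nonabelian simple $2$-transitive group of degree $n$.
\begin{enumerate}
\item $T$ has at most two inequivalent $2$-transitive actions of degree $n$. If it has two, they are the actions on the points and blocks of a symmetric design, unless $(T,n)=(A_6,6)$ or $(M_{12},12)$. In these two cases $T$ is transitive on the product of the two sets.
\item If $T$ is normalised by a regular cyclic group, then $T=A_n$, or $T=\PSL(j,q)$ with $n=(q^j-1)/(q-1)$, or $(T,n)$ is $(\PSL(2,11),11)$, $(M_{11},11)$ or $(M_{23},23)$. In the second case the cyclic group is a Singer subgroup, unless $(j,q)=(2,8)$.
\end{enumerate}
\end{lemma}

\subsection{The Flag Graph of the Fano Plane}\label{fano}
The vertices of the graph $\Gamma_F$ are the $21$ flags of the Fano plane. Two flags are joined by a red edge if they share a point, and by a blue edge if they share a line. We have $\Aut\Gamma_F=\PGL(2,7)$, and the subgroup preserving the colours is $\PSL(3,2)$.

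By \cite{CP} we may take the vertex set to be $\Z_7\times\Z_3$, with $(x,i)$ adjacent to $(x\pm2^i,i+1)$. The maps
\begin{equation}\label{agl}
(x,i)\mapsto(\pm2^jx+t,\,i+j)
\end{equation}
form a Sylow $7$-normaliser $\AGL(1,7)$, which is regular on edges. Its colour-preserving subgroup $7{:}3$ consists of the elements acting on $\Z_7$ as squares. This subgroup is regular on vertices and on the edges of each colour.

The stabiliser of a flag $v$ is $D_{16}$, and its central involution is the elation $\varepsilon_v$ with centre and axis given by $v$. Each edge $\{v,w\}$ lies in a monochromatic triangle $\{u,v,w\}$. The stabiliser of the arc $(v,w)$ is $\{1,\varepsilon_u,\varepsilon_v,\varepsilon_w\}$, and the stabiliser of the edge is a group $D_8$ with centre $\langle\varepsilon_u\rangle$.

\subsection{Incidence Structures}\label{incidence}
In lines 1--5 of Table \ref{introtable}, let $\mathscr D$ be the incidence structure on $Q$ whose blocks are the translates of $\Delta$. In lines 2--4 it is $\PG(2,2)$, the $(11,5,2)$-biplane and $\PG(2,8)$ respectively. For line 5, write $\F_{16}^*=\langle\xi\rangle$ with $\xi^4=\xi+1$. Then $\{\xi,\xi^2,\xi^4,\xi^8\}$ is the affine $\F_4$-line $x+x^4=1$, so $\mathscr D$ consists of the nonzero vectors of $\F_4^2$ and the affine lines missing $0$.

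In the five cases $\Aut\mathscr D$ is $S_p$, $\PSL(3,2)$, $\PSL(2,11)$, $\PGammaL(3,8)$ and $\GammaL(2,4)$. Its unique nonabelian simple normal subgroup is $T(p)$. This contains the translations of order $p$, and the subgroup they generate is self-centralising in $\Aut T(p)$. Only in line 1 is $-1$ a multiplier of $\Delta$.

\section{The Classification}\label{classification}

\subsection{The Groups and the Graphs}
By the H\"older--Burnside--Zassenhaus theorem, the Z-groups are the groups
\[
G=\langle a,b\mid a^m=b^n=1,\ a^b=a^{e}\rangle,\qquad \gcd(m,n(e-1))=1,\quad e^n\equiv1\pmod m.
\]
Here $G'=\langle a\rangle$, the index $d$ is the order of $e$ modulo $m$, and $Z(G)=\langle b^d\rangle$. Since $G/C$ embeds in the abelian group $\Aut(G')$, every automorphism of $G$ acts trivially on $G/C$. It follows that the automorphisms of $G$ are the maps
\begin{equation}\label{autg}
a\mapsto a^k,\quad b\mapsto b^ua^t\qquad(k\in\Z_m^*,\ t\in\Z_m,\ u\in\Z_n^*,\ u\equiv1\bmod d).
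\end{equation}

\begin{construction}\label{construction}
Take $m,n,e$ as above with $n>1$, and a group $H_0$ of maps \eqref{autg} whose parameters $t$ generate $\Z_m$. Define
\[
\Gamma(m,n,e,H_0)=\Cay\bigl(G,\,b^{H_0}\cup(b^{-1})^{H_0}\bigr).
\]
\end{construction}

\begin{proposition}\label{graphs}
The graphs of Construction \ref{construction} are precisely the connected normal edge-transitive Cayley graphs for nontrivial Z-groups.
\end{proposition}
\begin{proof}
The condition on the parameters $t$ says that $b^{H_0}$ generates $G$. Conversely, if $g^H$ generates $G$, then $g$ generates the cyclic group $G/G'$. Hence $g$ centralises no nontrivial element of $G'$, and is conjugate to a generator of $\langle b\rangle$. We may therefore choose the presentation so that $b=g$.
\end{proof}

We call the cosets $g^iC$, for $i\in\Z_d$, the \emph{layers}. As $S\subseteq gC\cup g^{-1}C$, each edge joins layers $i$ and $i+1$ for some $i$. The group $H$ fixes every layer. If $d\ge3$, we orient the edges from layer $i$ to layer $i+1$. Then $N$ preserves the orientation, and $N_v$ is transitive on the out-neighbours and on the in-neighbours of $v$.

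We write $(x,i)$ for the vertex $g^ix$, where $x\in C$ and $i\in\Z$. Then $(x,i+d)=(x+z,i)$, and the neighbours of $(x,i)$ in layer $i+1$ are the vertices $(x+r^iy,i+1)$ with $y\in D$.

\subsection{Twins}
\begin{proof}[Proof of Theorem \ref{main}(i)]
The twin classes are the right cosets of $W$. The quotient $\Gamma_0$ by these classes is twin-free, and the descriptions of $\Gamma$ and $Y$ follow at once. To identify $\Gamma_0$, we may factor out the core of $W$ and assume that $W$ is core-free and nontrivial. Then $W\cap C=1$, so each nontrivial element of $W$ interchanges $gC$ and $g^{-1}C$. Thus $d=4$ and $|W|=2$, and $|C|$ is odd because $W\not\le C$.

Now $\Gamma_0$ is the subgraph induced on layers $0$ and $1$. This is the Cayley graph $\Cay(C\rtimes\langle j\rangle,jD)$, where $j$ is an involution inverting $C$. The dihedral group $C\rtimes\langle j\rangle$ is a Z-group. Moreover $H$ acts transitively on $D$ by affine maps of $C$, and these define automorphisms of the dihedral group.
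\end{proof}

\begin{remark}\label{twiniso}
The subgroup $W$ is normal exactly when $G$ has a normal subgroup of order $|W|$. So the Z-group just obtained, which is $G/W$ or a dihedral group, depends only on $G$ and $|W|$. Two graphs for $G$ are isomorphic if and only if they have the same $|W|$ and isomorphic quotients $\Gamma_0$, and Theorem \ref{isomorphism} applies to these quotients.
\end{remark}

\emph{From now on $\Gamma$ is twin-free.}

\begin{lemma}\label{rigid}
\begin{enumerate}
\item If $1\ne c\in C$, then no vertex is adjacent to all vertices of a coset of $\langle c\rangle$. In particular no nontrivial translation preserves $D$.
\item Let $L\le Y$ be normalised by $N$, and let $B$ be an $L$-orbit. Then the pointwise stabiliser $L_{(B)}$ is a $2$-group, and it is trivial if $B$ lies in a layer.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Otherwise two cosets of $\langle c\rangle$ are completely joined. Since $\langle c\rangle\unlhd N$, all adjacent cosets are completely joined, and $\Gamma$ has twins.

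(ii) Let $B^*$ be an $L$-orbit adjacent to $B$. Vertices of $B^*$ in one $L_{(B)}$-orbit have the same nonempty set of neighbours in $B$, so they lie in at most two layers. Suppose that two of them are $u$ and $uc$ with $c\in C$. Then $\langle c\rangle$ fixes $B^*$, and hence every $L$-orbit, as it is normal in $G$. So $\Gamma(u)\cap B$ is $c$-invariant, and $c=1$ by (i). Thus the $L_{(B)}$-orbits on $B^*$ have length at most $2$, and length $1$ if the $L$-orbits lie in layers. In particular an element of odd order in $L_{(B)}$ lies in $L_{(B^*)}$. Both assertions now follow by connectivity.
\end{proof}

\subsection{The Normaliser of $C$}
\begin{lemma}\label{affine}
Let $\Gamma,\Gamma'$ be as in Theorem \ref{isomorphism}. There is an isomorphism $\Gamma\to\Gamma'$ which normalises $C$, fixes $1$ and maps $g$ to $g'$ if and only if \eqref{isoeq} holds for some $k$ and $t$.
\end{lemma}
\begin{proof}
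Such an isomorphism maps $g^iC$ to $g'^iC$. In the coordinates of the two graphs it therefore has the form
\[
(x,i)\mapsto(kx+c_i,i),\qquad k\in\Aut(C),\quad c_0=c_1=0.
\]
A map of this form is well defined if and only if $c_{i+d}-c_i=kz-z'$ for all $i$. It is then an isomorphism if and only if $kr^iD+c_{i+1}-c_i=r'^iD'$ for all $i$.

Put $s=r'r^{-1}$ and $c_{i+1}-c_i=-kr^it_i$. The second condition becomes $D'=kD$ and $s^iD+t_i=D$ for all $i$. By Lemma \ref{rigid}(i), the latter says that $\sigma:x\mapsto sx+t$ preserves $D$, where $t=t_1$, and that $t_i=\sigma^i(0)$. In that case $\sigma^d$ is a translation preserving $D$, so $\sigma^d=1$ and
\[
c_{i+d}-c_i=-k\sum_{j=0}^{d-1}r^jt_j .
\]
As $d$ is prime to $|G'|$, the map induced by $\sigma$ on $G'$ has a fixed point $x_0$. The $G'$-component of the sum is then $\sum_j(r^j-r'^j)x_0$. This is $0$, since $r-1$ and $r'-1$ are invertible on $G'$. On $Z(G)$ we have $r=s=1$, and the component is $\binom d2t_Z$. So the first condition is the last equation of \eqref{isoeq}.
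\end{proof}

For $Q\le C$, let $H_Q$ be the group of elements of $N^*$ which fix the vertex $1$ and every coset of $Q$.

\begin{lemma}\label{normaliser}
Theorem \ref{main}(ii) holds. Moreover $N/C$ is abelian, so $N$ is supersoluble. For each $Q\le C$, the group $H_Q$ embeds in $\Aut(Q)$ and is regular on $S\cap gQ$.
\end{lemma}
\begin{proof}
By Lemma \ref{rigid}(ii), the group of all automorphisms fixing every coset of $Q$ is faithful on $Q$. So $H_Q$ embeds in $\Aut(Q)$. Taking $Q=C$, we see that $N^*/C$ embeds in the direct product of $\Aut(C)$ and the group induced on the layers. Since $N$ rotates the layers, $N/C$ is abelian.

Suppose that $h\in N^*$ fixes $1$ and the coset $gQ$. Then $h$ fixes all layers, so $L=\langle h\rangle C$ is normal in $N^*$. The cosets $Q$ and $gQ$ have the same stabiliser $\langle h\rangle Q$ in $L$. By edge-transitivity and connectivity, so do all cosets, and hence $h\in H_Q$. Taking $Q=1$ shows that $N^*$ is semiregular on arcs. Thus either $N^*$ is regular on arcs, or $N^*=N$ is regular on edges.

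The first alternative holds exactly when an element of $N^*$ fixes $1$ and maps $g$ to $g^{-1}$. Apply Lemma \ref{affine} with $\Gamma'=\Gamma$ and $g'=g^{-1}$, so that $r'=r^{-1}$, $z'=-z$ and $D'=-r^{-1}D$. It is necessary that $r^{-2}D+t=D$ for some $t$. Conversely, suppose that this holds, and put $d_0=d/\gcd(d,2)$. The $d_0$th power of $x\mapsto r^{-2}x+t$ is a translation preserving $D$, so $d_0t_Z=0$ and $\binom d2t_Z=0$. Hence \eqref{isoeq} holds with $k=-r^{-1}$.

Finally, $S\cap gC$ lies in one orbit of the stabiliser $N^*_1$: it equals $g^H$ if $d\ge3$, while $r^2=1$ if $d\le2$. By the second paragraph, $H_Q$ is regular on $S\cap gQ$.
\end{proof}

\subsection{The Exceptional Primes}
\begin{proposition}\label{existence}
Let $p$ be exceptional, and let $P$ be the subgroup of order $p$ in $C$. Then exactly one line of Table \ref{introtable} holds for $p$, and $Y$ has a subgroup isomorphic to $T(p)$ which contains $P$.
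\end{proposition}
\begin{proof}
In lines 1--5 the number $|S\cap gP|$ is $p-1,3,5,9,2$ respectively. In line 6 it is at most $2$, since there $d\ge3$, so that $H_P\le H$. Thus the line is unique.

Consider lines 1--5. If $Q=G$, then $-1$ is a multiplier of $\Delta$ and $\Gamma=K_p$. So assume $Q\ne G$. Each coset $B$ of $Q$, with the nonempty sets $\Gamma(w)\cap B$ as blocks, is a copy $\mathscr D_B$ of $\mathscr D$. Let $T_B\cong T(p)$ be the simple normal subgroup of $\Aut\mathscr D_B$ from Section \ref{incidence}.

If $B$ and $B^*$ are adjacent, the edges between them identify each coset with the set of blocks on the other. This gives an isomorphism $T_B\to T_{B^*}$ such that corresponding elements together preserve those edges. These isomorphisms commute with conjugation by $PH_Q$. Their composite around a closed walk is therefore an automorphism of $T_B$ which commutes with the automorphisms induced by $PH_Q$. It is thus conjugation by an element of $P$ centralised by $H_Q$. By Lemma \ref{normaliser}, $H_Q$ is a subgroup of $\Aut(Q)$ of order $|\Delta|\ge3$, so it acts nontrivially on $P$. Hence the composite is trivial, and $T_B$ extends to a group of automorphisms of $\Gamma$ containing $P$.

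Now consider line 6. The action of $N$ on the seven Hall $7'$-subgroups of $G$ gives an epimorphism $\pi:N\to\AGL(1,7)$. As $H$ is abelian, $\pi(H)$ has order $2$, and we may take it to be generated by $(x,i)\mapsto(-x,i)$. Since $N=\langle H,g\rangle$, the element $\pi(g)$ has the form \eqref{agl} with $t\ne0$ and $j\neq0$. So it maps some vertex $(0,i)$ to a neighbour. There is therefore an $N$-equivariant graph homomorphism $\varphi:\Gamma\to\Gamma_F$ with $\varphi(1)=(0,i)$. It is bijective on each right coset of $B$.

Put $\tilde g=(g^h)^{-1}$, with $h$ as in Definition \ref{exceptional}. Then $\tilde g\in Bg$. The element $y=h\rho(\tilde g)$ maps $(1,g)$ to $(\tilde g,1)$, so it interchanges $B$ and $Bg$. It acts on $P$ as $r^2$, so it preserves colours, and $\pi(\langle P,y^2\rangle)=7{:}3$. The arcs $(1,g)$ and $(1,\tilde g)$ thus lie over representatives of the two orbits of $7{:}3$ on the arcs of one colour. Hence every pair in $B\times Bg$ lying over an arc of that colour is an arc of $\Gamma$. By edge-transitivity, the corresponding statement holds at every edge. So $\PSL(3,2)$, acting on each coset of $B$ through $\varphi$, preserves $\Gamma$. It contains $P$.
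\end{proof}

\section{Redundancy and Automorphisms}

For a prime $q$, let $C_q$ and $C_{q'}$ be the Sylow $q$-subgroup and the Hall $q'$-subgroup of $C$.

\subsection{Overgroups of $N$ without Components}
\begin{lemma}\label{layers}
Let $X\le Y$ be normalised by $N$, let $B$ be the $X$-orbit of $1$, and suppose that $X$ permutes the cosets of $Q=B\cap C$. Then either $X$ permutes the layers, or $d=4$ and every $X$-orbit which contains a neighbour of a vertex contains both an out-neighbour and an in-neighbour of it.
\end{lemma}
\begin{proof}
We may assume that $d\ge3$. We work in $\Gamma_Q$, where an $X$-orbit has at most one vertex in each layer. It suffices to show that each $x\in X$ carries the division of the neighbours of each vertex $v$ into out- and in-neighbours to the corresponding division at $v^x$, possibly interchanging the two parts. For then, by connectivity, $x$ preserves or reverses the whole orientation.

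Suppose first that no $X$-orbit contains both an out-neighbour and an in-neighbour of a vertex. The stabiliser $N_v$ fixes all layers, so it fixes $v^X$ pointwise and equals $N_{v^x}$. It has two orbits on the set of $X$-orbits adjacent to $v^X$, and these determine the divisions at both $v$ and $v^x$, as required.

Otherwise, by edge-transitivity, every $X$-orbit adjacent to $v$ contains one neighbour of each kind. Let $v$ lie in layer $i$. Then $v^X$ has vertices $v^+,v^-$ in layers $i+2,i-2$, adjacent respectively to all out-neighbours and to all in-neighbours of $v$. If $d\ne4$, the two parts of the division are exactly the nonempty sets of common neighbours of $v$ and $u$, for $u\in v^X\setminus\{v\}$. This description is $X$-invariant.
\end{proof}

\begin{lemma}\label{four}
Suppose that $4\mid d$, and let $2^a$ be the $2$-part of $|G|$. If $y\in N$ and the image of $1^y$ in the quotient $\Z_{2^a}$ of $G$ has order $2^j$, then the $\langle y\rangle$-orbit of $1$ has length at least $2^j$. Moreover $S\cap gC_2=\{g\}$, and so $H_{C_2}=1$.
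\end{lemma}
\begin{proof}
By \eqref{autg}, $y$ acts on $\Z_{2^a}$ as $i\mapsto ui+t$ with $u\equiv1\pmod4$. The orbit of $0$ under such a map is $\langle t\rangle$, because $1+u+\dots+u^{l-1}$ has the same $2$-part as $l$. For the same reason, if $g^h=gc$ with $h\in H$ and $c\in C_2$, then $g^{\langle h\rangle}=g\langle c\rangle$. So $c=1$ by Lemma \ref{rigid}(i).
\end{proof}

\begin{lemma}\label{qgroups}
Let $X\le Y$ be a $q$-group normalised by $N$.
\begin{enumerate}
\item If $X$ contains $C_q$ and has the same orbits, then either $X=C_q$, or $q=2$ and $X$ is dihedral or semidihedral of order $2|C_2|\ge8$.
\item $X$ normalises $C_q$ and centralises $C_{q'}$. In particular $X\le N^*$.
\item If $q$ is odd, then $X$ is cyclic.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $L=N_X(C_q)=C_q\rtimes L_1$. By Lemma \ref{rigid}(ii), the stabiliser $L_1$ embeds in $\Aut(C_q)$, so $N$ centralises $L/C_q$. Suppose that $x\in L_1$ raises the elements of $C_q$ to the power $1+|C_q|/q$, where $|C_q|\ge q^2$, and $|C_q|\ge8$ if $q=2$. The elements of order dividing $q$ in $C_q\langle x\rangle$ form an $N$-invariant abelian subgroup which is not semiregular. This contradicts Lemma \ref{rigid}(ii). It follows that $L=C_q$, or that $q=2$ and $L$ is dihedral or semidihedral of order $2|C_2|\ge8$. In either case $C_q$ is characteristic in $L$. So $L$ is self-normalising in $X$, and $X=L$.

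(ii), (iii) We may assume that $C_q\le X$. The orbit $B=1^X$ is a cyclic $q$-subgroup of $G$ with $B\cap C=C_q$. The $q$-group $X\rho(B)$ has a block of size $|C_q|$ in $B$ containing $1$. This block is a subgroup of $B$, so it is $C_q$. Conjugating by $G$, we see that $X$ permutes the cosets of $C_q$. The kernel $K$ of this action is described by (i), and hence $C_q\unlhd X$.

Suppose that $X$ permutes the layers. Then $[X,C]$ fixes every layer and every $X$-orbit, so it lies in $K$. Thus $C_{q'}$ centralises $X/K$, $K/C_q$ and $C_q$, and therefore $X$. If $q$ is odd, then $X$ rotates the layers, so $X_1\le K=C_q$. Hence $X$ is regular on $B$, and it is cyclic by Lemma \ref{sylow}.

Otherwise the second alternative of Lemma \ref{layers} holds, and $q=2$. Let $X^+$ be the subgroup of $X$ preserving the two parts of the bipartite graph $\Gamma$. Its orbits have length $2|C_2|$. By Lemma \ref{four}, each vertex has exactly one out-neighbour and one in-neighbour in each adjacent $X^+$-orbit. So the edges between the orbits of $1$ and $g$ form a union of directed cycles. An element of $N$ taking $(1,g)$ to the next arc of its cycle rotates that cycle. By Lemma \ref{four} the cycle has length at least $2^a=4|C_2|$, so it is the only one.

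If $C_2=1$, then $\Gamma$ has twins. So the cycle has length at least $8$, and an element of $X^+$ which fixes one orbit pointwise also fixes the adjacent orbits pointwise. Thus $X^+$ is faithful on the cycle, and is cyclic or dihedral. An automorphism of odd order of such a $2$-group is trivial if it fixes an involution. Hence $C_{2'}$ centralises $X^+$, and therefore $X$.
\end{proof}

\begin{proposition}\label{nocomponents}
If $N\le M\le Y$ and $M$ has no components, then $M\le N^*$.
\end{proposition}
\begin{proof}
By Lemma \ref{qgroups}, the odd part $F$ of $F(M)$ is cyclic and centralised by $C$, and $C_{2'}$ centralises $F(M)$. Hence $C_{2'}\le F$ and $C_{2'}\unlhd M$. It remains to show that $C_2\unlhd M$.

Let $M^+$ be the subgroup preserving the parts of the bipartition if $d$ is even, and let $M^+=M$ otherwise. Put $J=O_2(M^+)$ and $X=JC_2$. Then $X\le N^*$, and $B=1^X$ is a cyclic $2$-subgroup of $G$.

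\emph{Case 1: $B\ne C_2$.} Then $4\mid d$, and $B=1^J$ since the subgroups of $B$ form a chain. As $H_{C_2}=1$, the group $X\cap N$ is semiregular. By Lemma \ref{normaliser}, an element of $J\setminus N$ reflects the cycle of layers. It fixes some layer, as it lies in $M^+$, and so a $G$-conjugate of it fixes layer $0$. Consequently $J\cap N$ is transitive on the layers meeting $B$, and contains an element $y$ such that $1^y$ generates $B$. By Lemma \ref{four}, $\langle y\rangle$ is transitive on $B$, so $X\cap N=\langle y\rangle$. Now $|J:\langle y\rangle|\le2$ gives $C_2\le\langle y^2\rangle\le\Phi(J)\le\langle y\rangle$. Hence $C_2$ is characteristic in $J$.

\emph{Case 2: $B=C_2$.} Then $X$ is as in Lemma \ref{qgroups}(i). The group $K=C_{M^+}(F)$ contains $C_2$, and $K/(F\times J)$ embeds in $\Out(J)$. If this quotient is a $2$-group, then $K$ is nilpotent. In that case $J=X$, and $C_2$ is characteristic in $J$.

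Otherwise $J\cong\Z_2^2$ or $Q_8$. Being normal in $X$, it has index $2$ in $X$, and so $K/(F\times J)\cong S_3$. As $F$ is central in $K$ and has odd order, $K/J\cong F\times S_3$. Thus the normal closure $L$ of $X$ in $M$ satisfies $L/J\cong S_3$. By Lemma \ref{rigid}(ii), $J$ is faithful on its orbits, and hence semiregular. So the cosets of $C_2$ are the $J$-orbits. They are therefore fixed by $L$, and $L_v\cong S_3$. For each arc $(v,w)$, the index $|L_v:L_{vw}|$ divides $|S\cap gC_2|$, which is a power of $2$ by Lemma \ref{normaliser}. Hence $O_3(L_v)=O_3(L_w)$. By connectivity this group of order $3$ fixes every vertex, a contradiction.
\end{proof}

\subsection{Main Case: $\Aut\Gamma$ has a Component}
Throughout this section $T$ is a component of $Y$. Let $E$ be the product of the $N$-conjugates of $T$, and put
\[
M=EN,\qquad R=C_M(E),\qquad \ov M=M/R.
\]
Then $\ov E$ is the unique minimal normal subgroup of $\ov M$. The group $R$ is supersoluble, since $R/Z(E)$ embeds in a quotient of $N$. Let $\Sigma$ be the quotient of $\Gamma$ by the $R$-orbits.

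A subgroup of $E$ fixing an $R$-orbit centralises a transitive group on it. So it induces a semiregular group there, isomorphic to a section of $R$. A component of $E$ fixing $v^R$ would therefore fix $v$, and hence fix $v^E$ pointwise, contrary to Lemma \ref{rigid}(ii). Thus $\ov E$ is faithful on each of its orbits in $\Sigma$, and $\ov M\le\Aut\Sigma$.

\begin{lemma}\label{onefactor}
Some nontrivial subgroup of $\ov C$ fixes all $\ov E$-orbits, and $E=T$.
\end{lemma}
\begin{proof}
Let $B=1^E$ and $Q=B\cap C$. Then $Q$ fixes all $E$-orbits. Suppose that $Q\le R$. By Lemma \ref{layers}, either $E$ permutes the layers, or $B$ consists of at most four cosets of $Q$. As $E$ is perfect, $B=Q$ in both cases. But then $E$ centralises a regular abelian group on $B$, and so acts trivially, which is absurd. Hence $\ov Q\ne1$.

Choose $V\le\ov Q$ of prime order $q$. It is normal in $\ov N$ and semiregular, and $[\ov E,V]=\ov E$. Let $\Omega$ be an $\ov E$-orbit in $\Sigma$, and let $G_0$ be its stabiliser in $\ov G$. Then $G_0$ is transitive on $\Omega$ and contains $V$.

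We claim that a subgroup $L\le\ov E$ which is normal in $\ov EG_0$ is transitive on $\Omega$ if $q$ divides the length of its orbits. Indeed, the stabiliser in $G_0$ of each $L$-orbit then has order divisible by $q$, and so contains $V$. Thus $V$ fixes all $L$-orbits in $\Omega$, and so does $[\ov E,V]=\ov E$.

Take a system of maximal blocks for $\ov EG_0$ in $\Omega$. Write $\ov E=E_1\times E_2$, where $E_2$ is the kernel of $\ov E$ on the blocks, so that $E_1$ is the socle of the induced primitive group. By the claim, the $E_2$-orbits have length prime to $q$. Since $q$ divides $|\Omega|$, the claim now shows that $E_1$ is transitive on $\Omega$. So $E_2$ is semiregular, and is isomorphic to the group induced on an $E_2$-orbit by its stabiliser in $E_1$. This stabiliser lies in the stabiliser of a block. If $E_1$ is simple, it follows that $E_2=1$, as required.

Otherwise Lemma \ref{primitive}(i) applies. If $E_2\ne1$, then $E_1\cong\ov T^{\,2}$ is regular on $\Omega$, contrary to Lemma \ref{sylow}. So $\ov E$ has two simple factors, which are interchanged by $\ov N$. Let $G_1$ be the subgroup of $\ov G$ normalising both. The centralisers of the two factors in $G_1$ are normal subgroups of equal order in a Z-group. They are therefore equal, and hence trivial. Thus $G_1$ embeds in $\Aut\ov T$ and has order at least $|\ov T|/2$. It meets $\ov T$ in a proper subgroup of index at most $2|\Out\ov T|$, contradicting Lemma \ref{primitive}(i).
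\end{proof}

So $\ov M$ is almost simple with socle $\ov T$. Let $\Lambda$ be the quotient of $\Sigma$ by an $\ov M$-invariant partition which is as coarse as possible subject to $\ov T$ acting nontrivially.

\begin{lemma}\label{basic}
The group $\ov C$ is a Sylow $p$-subgroup of $\ov T$ of order $p$, where $p$ is the largest prime dividing $|\ov T|$, and one of the following holds.
\begin{enumerate}
\item $\Lambda=K_p$, and $\ov T$ is $A_p$, $\PSL(3,2)$, $\PSL(2,11)$, $M_{11}$ or $M_{23}$.
\item $\Lambda$ is the incidence graph of $\mathscr D$ in line 2, 3 or 4, and $\ov T\cong T(p)$.
\item $\ov T=\PSL(2,19)$, with vertex stabiliser $A_5$ in $\Lambda$.
\item $\Lambda=\Gamma_F$ and $\ov M=\PGL(2,7)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Omega$ be a $\ov T$-orbit on $V\Lambda$, of length $n$. By the choice of $\Lambda$, the setwise stabiliser $\ov M_\Omega$ is primitive on $\Omega$, and distinct vertices have distinct stabilisers in $\ov T$. The Z-group $\ov G_\Omega$ is transitive on $\Omega$. The group $C_0=\ov C_\Omega$ is nontrivial by Lemma \ref{onefactor}, and it is semiregular and normal in $\ov N$. In each surviving case below, $C_0$ turns out to have order $p$ and to be self-centralising in $\Aut\ov T$, so that $\ov C=C_0$.

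\emph{Case 1: $\ov T$ is not $2$-transitive on $\Omega$.} By Lemma \ref{primitive}(ii), $C_0=P$ and $\ov N\le N_{\Aut\ov T}(P)$. The action of degree $57$ gives (iii). In all other cases Table \ref{ztable} shows that $|\ov N|\le2|V\Lambda|$. For degree $203$ we use here that $A_5$ is self-normalising in $\PGL(2,29)$, so that $|V\Lambda|=203|\ov M:\ov T|$.

Both $|V\Lambda|$ and $|E\Lambda|$ divide $|\ov N|$, and the valency is at least $3$. Hence $|E\Lambda|=|\ov N|=2|V\Lambda|$. So the valency is $4$, and a vertex stabiliser is a $\{2,3\}$-group. This leaves $\ov M=\PGL(2,p)$ and $\Omega=V\Lambda$, with vertex stabiliser $D_{2(p+1)}$, or $S_4$ when $p=11$.

An edge stabiliser has order $p+1$. As $\ov N$ is edge-transitive, it is regular on the projective line. An arc stabiliser has index at most $2$ in it. If the vertex stabiliser is $S_4$, the arc stabiliser is not $A_4$, which would be normal in both vertex stabilisers. Nor is it $S_3$, whose involutions lie outside $\PSL(2,11)$ and so fix points of the projective line. Finally, two distinct conjugates of $D_{2(p+1)}$ meet in an elementary abelian $2$-group of order at most $4$. So $p=7$. The subdegrees are then $1,4,8,8$, and (iv) holds.

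\emph{Case 2: $\ov T$ is $2$-transitive on $\Omega=V\Lambda$.} Here $\Lambda=K_n$ and $\ov N$ is $2$-homogeneous. As $\ov N$ is supersoluble, $n=p$ is prime, and $|\ov N|/p$ is either $p-1$ or an odd number $(p-1)/2$. We apply Lemma \ref{twotransitive}(ii). If $\ov T=\PSL(j,q)$ with $q=q_0^f$ and $q_0$ prime, then $|\ov N|/p$ divides $jf$. This forces $(j,q)=(2,4)$ or $(3,2)$. So (i) holds.

\emph{Case 3: $\ov T$ is $2$-transitive on $\Omega\ne V\Lambda$.} The actions of $\ov T$ on its orbits are pairwise inequivalent. By Lemma \ref{twotransitive}(i) there are two orbits $\Omega,\Omega^*$.

If $(\ov T,n)=(A_6,6)$ or $(M_{12},12)$, then $\Lambda=K_{n,n}$ and $n^2$ divides $|\ov N|$. The normalisers in $\Aut\ov T$ of subgroups of order $5$ or $11$ have order prime to $3$, so the supersoluble group $\ov N$ normalises a subgroup of order $3$. In $\Aut A_6$ such a normaliser does not interchange $\Omega$ and $\Omega^*$. In $\Aut M_{12}$ it has order $216$ or is $S_4\times S_3$, and it has no supersoluble subgroup of order divisible by $144$. So these cases do not occur.

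Thus $\ov T$ has two orbits on $\Omega\times\Omega^*$, a symmetric design and its complement, and they have different sizes. So $\Lambda$ is the incidence graph of a symmetric $(n,k,\lambda)$-design with $0<\lambda<k$.

We show that $C_0$ is transitive on $\Omega$. Let $A$ be the orbit matrix of the design with respect to $C_0$. By edge-transitivity its nonzero entries have a common value $\ell$. Each row has at most two of them, since the $\ov C$-orbits are images of layers. The matrix $AA^{\mathsf T}$ has diagonal entries $k-\lambda+\lambda|C_0|$ and all other entries $\lambda|C_0|$. So two distinct rows are neither equal nor orthogonal. If there are two rows, then each has two nonzero entries, and their inner product is $\ell^2$. This gives $k=2\ell$ and $k-\lambda=\lambda|C_0|=\ell^2$. Hence $\ell=\lambda=|C_0|=1$, a contradiction.

By Lemma \ref{twotransitive}(ii), $\ov T$ is $\PSL(2,11)$ or $\PSL(j,q)$ with $j\ge3$. In the first case $11k$ divides $110$, so $k=5$. In the second, $C_0$ is a Singer subgroup. Its normaliser in $\Aut\ov T$ has order $2njf$, is edge-transitive, and contains a polarity fixing an edge. So $k$ divides $jf$. As $k$ is $q^{j-1}$ or $(q^{j-1}-1)/(q-1)$, we get $(j,q,k)=(3,2,3)$ or $(3,8,9)$. Thus (ii) holds.
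\end{proof}

We now return from $\Lambda$ to $\Gamma$. For a vertex $v$ of $\Gamma$, let $U(v)$ be the stabiliser in $T$ of the orbit $v^R$. As noted above, $T_v\unlhd U(v)$ and $U(v)/T_v$ is supersoluble. For the groups in Lemma \ref{basic}, $Z(T)$ is cyclic of order dividing $6$. In particular it is semiregular.

\begin{lemma}\label{lift}
\begin{enumerate}
\item $C_p$ has order $p$ and lies in $T$. Also $C_{p'}\le R\le N^*$ and $M'\le TC$.
\item $\ov{U(v)}$ is the stabiliser in $\ov T$ of the image of $v$ in $\Lambda$. If $\ov T=\PSL(3,2)$, then $\Sigma=\Lambda$.
\item If $U(v)=T_v(U(v)\cap T_w)$ for every neighbour $w$ of $v$, then $T_v=U(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $P$ be the subgroup of order $p$ in $T$ which maps onto $\ov C$. It is normalised by $N$, so $PC_p$ is cyclic by Lemma \ref{qgroups}(iii). Since $PC_p=P\times(PC_p\cap R)$, we have $C_p=P$. Now $C_{p'}\le R$, so $C_{p'}\unlhd TN$ and $R$ normalises $C$. Finally $M/TC$ is a quotient of the abelian group $N/C$.

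(ii) The index of $\ov{U(v)}$ in that stabiliser divides $j=|V\Sigma|/|V\Lambda|$. As $\Sigma$ has more edges than vertices, $j$ is a proper divisor of $|\ov N|/|V\Lambda|$. The latter number divides $p-1$ for $A_p$, divides $9$ for $\PSL(3,8)$, and divides $6$ for $\PSL(2,19)$. In all other cases it is prime, and $j=1$. In the three cases listed, the stabilisers $A_{p-1}$, $2^6{:}\GL(2,8)$ and $A_5$ have no proper subgroup of index at most $j$.

(iii) The hypothesis says that every vertex of $v^{U(v)}$ lies in $v^{T_w}$, and so is adjacent to $w$. All these vertices are therefore twins of $v$.
\end{proof}

\begin{lemma}\label{nonflag}
If $\Lambda\ne\Gamma_F$, then $T$ is simple, one of lines 1--5 holds for $p$, and $|T|\le|T(p)|$.
\end{lemma}
\begin{proof}
The group $T_v$ maps isomorphically to a normal subgroup of $\ov{U(v)}$ with supersoluble quotient. If $\ov T=A_p$, this subgroup contains a double transposition, and if $\ov T\cong\PSL(2,p)$ it contains an involution. Such elements lift to elements of order $4$ in the double cover. Also $3.A_7$ does not split over $A_6$, and the remaining groups have trivial multiplier. Hence $Z(T)=1$. Put $B=1^T$.

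Suppose that $T_v=U(v)$. In case (iii) of Lemma \ref{basic}, the subgroup $B$ acts regularly on $57$ points and normalises $T$. But $T$ is self-normalising in $\Sym(B)$, and its elements of order $3$ have fixed points. So this case does not occur. In cases (i) and (ii) we have $B=C_p$, and $T_w$ is transitive on the neighbours of the image of $w$ in $\Lambda$. So the traces on $B$ are the complements of points, or the blocks of the design, and one of lines 1--4 holds. In line 1 we have $T\le A_p$, and in the others $T\cong T(p)$.

Suppose now that $T_v\ne U(v)$. There are four possibilities for $U(v)$.

\emph{Case 1: $T=\SL(3,8)$ and $|U(v):T_v|=7$.} Up to duality, $T_v$ is the stabiliser of a vector, and for a neighbour $w$ the group $T_w$ is the stabiliser of a linear form vanishing on it. Elements of $T_w$ multiply the vector by arbitrary scalars. This contradicts Lemma \ref{lift}(iii).

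\emph{Case 2: $T=M_{11}$, $U(v)=M_{10}$ and $T_v=A_6$.} The stabiliser $Q_8$ of three of the $11$ points meets the three corresponding subgroups $A_6$ in cyclic groups of order $4$. These are distinct, since an element of order $3$ in the normaliser $\GL(2,3)$ cycles both the three points and the three subgroups of order $4$. So $U(v)\cap T_w\not\le T_v$, again contradicting Lemma \ref{lift}(iii).

\emph{Case 3: $T=\PSL(3,2)$ and $U(v)=S_4$.} Let $e=\{v,w\}$ be an edge. The group $U(v)\cap U(w)$ is $\Z_2^2$ if $\Lambda=K_7$, and is $D_8$ otherwise. The sign characters of $U(v)$ and $U(w)$ restrict to distinct nontrivial characters of it, which agree on a subgroup $\Z_2$ or $\Z_4$ respectively. So $T_v\ne A_4$ by Lemma \ref{lift}(iii), and $T_v=\Z_2^2$.

The group $M_v$ maps onto $\ov{U(v)}$, and $M_v'\le T\times C_{7'}$. Hence $M_v$ contains a $3$-element $xc$, with $x\in U(v)$ of order $3$ and $c\in C_{7'}$. Here $c^3$ fixes $v$ while $x$ does not, so $c$ generates the subgroup of order $3$ in $C$. An element of $M_v$ inverts $c$ exactly when it inverts $x$ modulo $T_v$, that is, when its image in $S_4$ is odd. The same holds at $w$. So the two signs agree on $\ov{M_{vw}}$.

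Since $M=NM_e$, the group $\ov{M_e}$ is transitive on the eight Sylow $7$-subgroups of $T$. It follows that $\Lambda$ is the incidence graph, that $\ov{M_{vw}}=\Z_4$, and that $\ov{M_e}$ is a regular subgroup of order $8$ in $D_{16}$, not contained in $\ov T$. Involutions of $\PGL(2,7)\setminus\PSL(2,7)$ normalise Sylow $7$-subgroups, so $\ov{M_e}$ is cyclic. If $y\in M_e$ maps to a generator, then $y^2\in M_v$ has order $4$ in $S_4$, and so inverts $c$. But a square centralises the normal subgroup $\langle c\rangle$, a contradiction.

\emph{Case 4: $T=A_5$, $U(v)=A_4$ and $T_v=\Z_2^2$.} Identify $B$ with $\F_{16}^*$ so that the vertex $1$ is $1$, the group $T$ acts as $\SL(2,4)$, and $C_5$ acts as $\langle\xi^3\rangle$. If $w$ is adjacent to $v\in B$, then $T_w\ne T_v$, so $v^{T_w}$ is an affine line missing $0$. Thus $\Gamma(w)\cap B$ is a union of parallel lines, whose number does not depend on $w$. Three lines would make the $\F_4^*$-multiples of $v$ twins. Two lines would meet the three $C_5$-orbits in $4,2,2$ points, contrary to edge-transitivity. So $\Gamma(w)\cap B$ is one line, meeting these orbits in $2,2,0$ points.

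Suppose that $B\not\le C$. The three orbits then lie in layers $0,\pm d/3$, and two of these layers are adjacent to a common vertex. So $d=3$ or $6$, and $G$ induces at most $\{\pm1\}$ on $C_5$. The group $H$ normalises $T$ and $C_5$ and fixes $1$, so it acts on $B$ by field automorphisms. It fixes each of the three orbits, so it acts within $\langle x\mapsto x^4\rangle$. Thus $N$ induces at most $\{\pm1\}$ on $C_5$, and is not edge-transitive on $\Lambda=K_5$, a contradiction.

Hence $B\le C$. Its subgroup of order $3$ centralises $T$ and so acts by scalars. Our identification is therefore a group isomorphism, and line 5 holds with $Q=B$.
\end{proof}

\begin{lemma}\label{flag}
If $\Lambda=\Gamma_F$, then $T\cong\PSL(3,2)$ and line 6 holds.
\end{lemma}
\begin{proof}
Let $e=\{v,w\}$ be an edge of $\Gamma$. We write $\varepsilon_v,\varepsilon_w$ for the elations belonging to the images of $v,w$, and put $\varepsilon=\varepsilon_v\varepsilon_w$. As above, $\ov{M_e}$ is transitive on the eight Sylow $7$-subgroups. Also $M_e\cap R=1$, because $R\le N^*$ is semiregular on arcs. So $M_e$ maps isomorphically onto the edge stabiliser $D_8$. Let $a_v,a_w\in M_{vw}$ map to $\varepsilon_v,\varepsilon_w$. Then $a_wa_v\in M_e'$.

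Put $L=TC$, which contains $M'$. The group $L\cap R=Z(T)C_{7'}$ is cyclic. Indeed, if both $Z(T)$ and $C$ contain an involution, these involutions have the same orbits, and they coincide by Lemma \ref{rigid}(ii). So $L\cap R$ is semiregular, and $L_v$ embeds in $\ov{U(v)}=D_8$. The image contains $\ov{M_v'}=\Z_4$ and $\varepsilon$, so $L_v\cong D_8$. Now $L_v'\le L'=T$, so $T$ has a noncentral involution and is not $\SL(2,7)$. Thus $T$ is simple. Identifying it with $\ov T$, we have $\varepsilon_v\in T_v$ and $\varepsilon_w\in T_w$.

Write $a_v=\varepsilon_vb_v$ and $a_w=\varepsilon_wb_w$, with $b_v\in R_v$ and $b_w\in R_w$. Then $c=b_wb_v$ lies in $L\cap R=C_{7'}$, and $c^2=1$. The vertex $w^c=w^{b_v}$ is adjacent to $v$, so $c=1$ by Lemma \ref{rigid}(i). Hence $\varepsilon\in T_v$. The conjugates of $\varepsilon$ under $\ov{M_v}=D_{16}$ generate $D_8$, and so $T_v=U(v)$.

Therefore $B=1^T$ is an $H$-invariant subgroup of order $21$, on which $T$ acts as on flags. The normaliser of $T$ in $\Sym(B)$ is $\PGL(2,7)$, so $B$ is nonabelian. It is a Hall subgroup, since $C_7\le G'$ has order $7$ and no group of order $9$ acts faithfully on $C_7$. The group $\ov H$ has order at most $2$, and it is nontrivial because $\ov G$ is generated by $\ov g^{\,\ov H}$ and is not cyclic. So $H$ induces $\{\pm1\}$ on $C_7$.

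The $T_1$-orbit of $g$ is a pair $\{g,\tilde g\}\subseteq Bg$, where $1,g,\tilde g$ map to a monochromatic triangle. The vertices of this triangle lie in different $\ov C$-orbits, so $\tilde g\notin gC$. Hence $\tilde g=(g^h)^{-1}$ for some $h\in H$, and $gg^h\in B$. The element $h\rho(\tilde g)$ maps $\{1,g\}$ to $\{1,\tilde g\}$. It therefore preserves colours, and acts on $C_7$ as a square. So $h$ acts on $C_7$ as $g^3$ does.
\end{proof}

\subsection{Proofs of the Theorems}
\begin{proof}[Proof of Theorem \ref{main}]
By Section \ref{classification}, only (iii) remains. By Lemmas \ref{lift}--\ref{flag}, each component $T$ of $Y$ is simple. Moreover the largest prime $p$ dividing $|T|$ is exceptional, $C_p$ is a Sylow subgroup of $T$, and $T$ centralises $C_{p'}$. Distinct components meet trivially, so they have distinct primes. Hence each is normal in $Y$.

Let $E(Y)$ be the product of the components, let $P$ be the product of the corresponding groups $C_p$, and put $M=N_Y(P)$. Then $N^*\le M$, and $Y=E(Y)M$ by the Frattini argument. A component of $M$ would centralise $F(Y)\unlhd M$. It would also centralise every component $T$ of $Y$, since $N_{\Aut T}(C_p)$ is soluble. So it would lie in $F(Y)$, which is impossible. By Proposition \ref{nocomponents}, $M=N^*$. Therefore $Y=E(Y)N^*$, and $|Y:N^*|$ is the product of the indices $|T:N_T(C_p)|$.

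In particular, a Sylow subgroup of $C$ which lies in no component is normal in $Y$. If $p$ is exceptional, then $C_p$ is not normal, by Proposition \ref{existence}. So it lies in a component $T$. Being normal, $T$ contains the copy of $T(p)$ from Proposition \ref{existence}. Since $|T|\le|T(p)|$, the two groups are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{isomorphism}]
The condition is sufficient by Lemma \ref{affine}. Conversely, let $\varphi:\Gamma\to\Gamma'$ be an isomorphism, and let $\widetilde C\le Y$ correspond under $\varphi$ to $C\le\Aut\Gamma'$. The two graphs have the same exceptional primes, as these are determined by the components of $Y$.

For exceptional $p$, both $C_p$ and $\widetilde C_p$ are Sylow subgroups of $T(p)$. After composing $\varphi$ with an element of $E(Y)$, we may assume that they are equal. For any other prime $q$, both $C_q$ and $\widetilde C_q$ are normal in $Y$. The $\widetilde C_q$-orbit of $1$ is a subgroup of $G$ of order $|C_q|$, so it is $C_q$. Lemma \ref{qgroups}(i), applied to $C_q\widetilde C_q$, gives $\widetilde C_q=C_q$.

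Thus $\varphi$ normalises $C$. By normal edge-transitivity we may also assume that it fixes $1$ and maps $g$ to $g'$ or its inverse. Now apply Lemma \ref{affine}.
\end{proof}

\begin{example}\label{primedegree}
Let $G=\Z_p\rtimes\Z_n$ be a Frobenius group, where $n>1$ is any divisor of $p-1$. Either $D=\Z_p$, or $\Gamma$ is the graph on $\Z_p\times\Z_n$ in which $(x,i)$ is adjacent to $(x+r^iy,i+1)$ for all $y\in L$. Here $r$ has order $n$, and $L\le\Z_p^*$ has order $\ell>1$. The latter graph is twin-free unless $n=4$ and $4\mid\ell$. Its multiplier group is $L$, and its traces on $C$ are the translates of $-L$ and of $r^{-1}L$.

In the twin-free case, $p$ is therefore exceptional precisely in the following situations:
\begin{enumerate}
\item $\ell=p-1\ge4$;
\item $(p,\ell)=(7,3),(11,5)$ or $(73,9)$, and $n\equiv2\pmod4$;
\item $(p,\ell)=(7,2)$ and $n=3$ or $6$.
\end{enumerate}
Otherwise $Y=G.\Z_\ell.\Z_2$ if $n\ge3$ and $n\mid2\ell$, and $Y=G.\Z_\ell$ if not. For fixed $\ell$, two values $r,r'$ give isomorphic graphs if and only if $r'\in rL\cup r^{-1}L$. Taking $n$ prime recovers the results of \cite{CP}.
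\end{example}

\end{document}
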